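# A martingale proof of the renormalised Wong–Zakai theorem for rough volatility, with short proofs for singular paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper *Singular paths spaces and applications* of Bellingeri, Friz and Gerencsér culminates in a renormalised Wong–Zakai theorem for $\int f(W^H)\,dW$, where $1/4<H<1/2$ and $f\in C_b^3$. Its proof uses singular rough paths, reconstruction and the BPHZ theorem. We give a direct proof from Gaussian integration by parts and Doob's inequality. It covers all $0<H<1/2$ and all $C^1$ functions with exponentially bounded derivative, and gives the strong rate $\varepsilon^H$. We also give short proofs of that paper's theorems on improper rough integration and on the SLE trace.

## 1. The main theorem

Fix $T>0$ and $H\in(0,1/2)$. Let $W$ be a two-sided Brownian motion and $K(x)=x^{H-1/2}1_{x>0}$. The Riemann–Liouville process, called $W^H$ in [BFG], is
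$$V_t=\int_0^tK(t-r)\,dW_r\quad(t>0),\qquad V_t=0\quad(t\le0).$$
Let $\rho\in C_c^\infty(\mathbb R)$ have integral one, and put $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$. Define
$$\xi^\varepsilon_s=\int_{\mathbb R}\rho_\varepsilon(s-r)\,dW_r,\qquad V^\varepsilon_s=\int_0^sK(s-r)\,\xi^\varepsilon_r\,dr.$$
The renormalisation constant, equal for small $\varepsilon$ to the constant $c^{\varepsilon,H}$ of [BFG], is
$$c_\varepsilon=\int_0^\infty K(x)\,\mathbb E[\xi_0^\varepsilon\xi_x^\varepsilon]\,dx=\frac{\varepsilon^{H-1/2}}2\iint|x-y|^{H-1/2}\rho(x)\rho(y)\,dx\,dy.$$
The double integral is positive even if $\rho$ changes sign. Indeed, $|x|^{H-1/2}$ is a positive mixture of the strictly positive definite functions $e^{-\lambda x^2}$. So $c_\varepsilon$ diverges at rate $\varepsilon^{H-1/2}$.

Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Theorem 1.** *Let $f\in C^1(\mathbb R)$ satisfy $|f'(x)|\le Ce^{C|x|}$ for some $C$. Set*
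$$I^\varepsilon_t=\int_0^t\big(f(V_s^\varepsilon)\xi_s^\varepsilon-c_\varepsilon f'(V_s^\varepsilon)\big)\,ds,\qquad I_t=\int_0^tf(V_s)\,dW_s.$$
*Then, as $\varepsilon\to0$,*
$$\Big\|\sup_{0\le t\le T}|I^\varepsilon_t-I_t|\Big\|_2=O(\varepsilon^H).$$

This contains [BFG, Theorem 6.3], which asserts uniform convergence in probability for $H>1/4$ and $f\in C_b^3$.

### Previous proofs

Bayer, Friz, Gassiat, Martin and Stemper [BFGMS] first proved the convergence. They treat every $H\in(0,1/2]$ and sufficiently smooth $f$, allow wavelet approximations, and obtain strong rates. They construct a regularity structure, whose size grows as $H\to0$, and prove convergence of renormalised models.

The proof in [BFG] shows that $V$ is singularly controlled by a stationary process. It then applies singular reconstruction [H] and the BPHZ theorem [CH]. Ito [I] treats the problem by BPHZ renormalisation of Gaussian rough paths.

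Lighter rough path frameworks for this integral appear in [FuT] and [BFGJ]. The latter uses lagged approximations, which avoid the counterterm. I know of no earlier proof of the renormalised theorem that avoids enhancing the noise.

### What is new

We compare $I^\varepsilon$ with the *mollified Itô integral* $\rho_\varepsilon*I$. The derivative of their difference, sampled at spacing $2\varepsilon$, is exactly a martingale difference sequence. The proof therefore needs no iterated integrals, higher-order expansions, singular spaces or stationary substitute for $V$. It is the same for every $H$. It does not give pathwise continuity in an enhanced noise, which the earlier methods provide in addition to the theorem.

The tools are classical. The counterterm is the usual trace term between Stratonovich and Skorokhod integrals [NP], although we need only one-dimensional Gaussian integration by parts. Splitting a sum with finite-range dependence into residue classes is an old device; see [Ho]. Gaining a square root from conditional centring is also the mechanism of stochastic sewing [L, MP].

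Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are independent of it and treat the other two principal results of [BFG].

## 2. Proof of Theorem 1

After rescaling $\varepsilon$, assume that $\operatorname{supp}\rho\subset[-1,1]$ and $\varepsilon\le1$. Implicit constants depend only on $H,T,\rho,f$. Let $\mathcal F_t$ be the completed $\sigma$-field generated by the increments of $W$ on $(-\infty,t]$.

Extend $I$ by $I_t=f(0)W_t$ for $t<0$, and put
$$J=\rho_\varepsilon*I,\qquad e_s=\frac{d}{ds}(I^\varepsilon_s-J_s),\quad 0\le s\le T.$$
Integration by parts in $J'=\rho_\varepsilon'*I$ gives
$$e_s=f(V^\varepsilon_s)\xi^\varepsilon_s-c_\varepsilon f'(V_s^\varepsilon)-\int_{s-\varepsilon}^{s+\varepsilon}\rho_\varepsilon(s-r)f(V_r)\,dW_r.\tag{1}$$
In particular, $e_s$ is $\mathcal F_{s+\varepsilon}$-measurable.

**Step 1: $\|e_s\|_2\lesssim\varepsilon^{H-1/2}$ for $0\le s\le T$.**

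For $s\ge0$ let $g=K1_{(0,s)}$. This function is nonnegative and nonincreasing on $(0,\infty)$. Since $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$, we have for $y>0$
$$\int_{\mathbb R}|g(x)-g(x-y)|^2dx\le\int_0^yg^2+\int_0^\infty\big(g(x)^2-g(x+y)^2\big)dx=2\int_0^yg^2\le\frac{y^{2H}}H.$$
Now $V_{s-y}=\int_0^\infty g(s-y-r)\,dW_r$ for $y\ge0$, and $V_s^\varepsilon=\int_{\mathbb R}(g*\rho_\varepsilon)(s-r)\,dW_r$. Itô's isometry and Minkowski's inequality give
$$\|V_s-V_{s-y}\|_2\lesssim y^H,\qquad\|V_s^\varepsilon-V_s\|_2\lesssim\varepsilon^H.$$

Fix $s\in[0,T]$ and put $F=f(V_{s-\varepsilon})$. On bounded time intervals, $V$ and $V^\varepsilon$ are centred and jointly Gaussian with bounded variances. Also $|f(a)-f(b)|\le Ce^{C(|a|+|b|)}|a-b|$. Hölder's inequality therefore gives, for $|r-s|\le\varepsilon$,
$$\|f(V_s^\varepsilon)-F\|_4+\|f(V_r)-F\|_2\lesssim\varepsilon^H,\qquad\|f'(V_s^\varepsilon)\|_2\lesssim1.$$
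As $F$ is $\mathcal F_{s-\varepsilon}$-measurable, (1) can be written
$$e_s=\big(f(V_s^\varepsilon)-F\big)\xi_s^\varepsilon-c_\varepsilon f'(V_s^\varepsilon)-\int_{s-\varepsilon}^{s+\varepsilon}\rho_\varepsilon(s-r)\big(f(V_r)-F\big)\,dW_r.$$
Each of the three terms is $O(\varepsilon^{H-1/2})$ in $L^2(\Omega)$, because $\|\xi_s^\varepsilon\|_4\lesssim\|\rho_\varepsilon\|_{L^2(\mathbb R)}\lesssim\varepsilon^{-1/2}$.

**Step 2: $\mathbb E[e_s\mid\mathcal F_{s-\varepsilon}]=0$ for $2\varepsilon\le s\le T$.**

The Itô integral in (1) has conditional mean zero. For the other two terms, write $\xi=\xi_s^\varepsilon$ and $\sigma^2=\mathbb E\xi^2$. The covariance of $\xi^\varepsilon$ vanishes at lags above $2\varepsilon$, so $\mathbb E[V_s^\varepsilon\xi]=c_\varepsilon$. Hence
$$V_s^\varepsilon=A+\tau\xi,\qquad\tau=c_\varepsilon/\sigma^2,$$
where $A$ is uncorrelated with $\xi$. The increments of $W$ before $s-\varepsilon$ are also uncorrelated with $\xi$. By joint Gaussianity, $\xi$ is independent of the $\sigma$-field generated by $A$ and $\mathcal F_{s-\varepsilon}$.

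For every real $a$, integration by parts against the Gaussian density gives
$$\mathbb E[f(a+\tau\xi)\,\xi]=\tau\sigma^2\,\mathbb E f'(a+\tau\xi)=c_\varepsilon\,\mathbb E f'(a+\tau\xi).$$
Conditioning on $A$ and $\mathcal F_{s-\varepsilon}$ proves the claim.

**Step 3: Doob's inequality.**

For $x\in[0,2\varepsilon)$ and integers $n\ge0$ with $x+2n\varepsilon\le T$, let
$$M_n(x)=\sum_{k=1}^ne_{x+2k\varepsilon}.$$
We may assume $2\varepsilon\le T$. By Step 2, $M_n(x)$ is a martingale for the filtration $(\mathcal F_{x+(2n+1)\varepsilon})_n$. It has at most $T/(2\varepsilon)$ increments. Doob's inequality, orthogonality of the increments and Step 1 give
$$\Big\|\max_n|M_n(x)|\Big\|_2\lesssim\varepsilon^{-1/2}\varepsilon^{H-1/2}=\varepsilon^{H-1}.$$
Sorting times by their residue modulo $2\varepsilon$, we get
$$\sup_{0\le t\le T}\Big|\int_0^te_s\,ds\Big|\le\int_0^{2\varepsilon}\Big(|e_x|+\max_n|M_n(x)|\Big)dx.$$
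By Minkowski's inequality, the right side is $O(\varepsilon^H)$ in $L^2(\Omega)$.

Finally,
$$I_t^\varepsilon-I_t=\int_0^te_s\,ds+(J_t-I_t)-(J_0-I_0).$$
Since $I$ is continuous, $J\to I$ uniformly on $[0,T]$. This already proves the theorem of [BFG].

For the rate, the Burkholder–Davis–Gundy inequality gives $\|I_t-I_s\|_p\le C_p|t-s|^{1/2}$ on $[-1,T+1]$ for every finite $p\ge2$. As $H<1/2$, Kolmogorov's criterion shows that the $H$-Hölder seminorm of $I$ on that interval lies in $L^2(\Omega)$. Hence $\|\sup_{[0,T]}|J-I|\|_2\lesssim\varepsilon^H$. ∎

## 3. Improper rough integration

For $0<s<t\le T$ write $u=(t-s)/s$. Call the pair $(s,t)$ *near* if $u\le1$, and *far* otherwise. For a two-parameter function $F$, or for the increments $F_{st}=F_t-F_s$ of a path, put
$$[F]_{a,\lambda}=\sup_{0<s<t\le T}\frac{|F_{st}|}{s^\lambda u^a}.$$
For paths, this is the seminorm of the singular Hölder space $\mathcal C^{a,\lambda}$ of [BFG]. Implicit constants now depend only on $T$ and the exponents.

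As in [BFG], we sum over dyadic scales. Starting the scales at $s$, as in their Lemma 2.3, removes the need for recursions and for interpolation between dyadic times.

**Lemma 2.** *Let $a>0$, and let a path $F$ satisfy $|F_{st}|\le As^\lambda u^a$ for all near pairs.*

1. *If $\lambda\le a$, then $[F]_{a,\lambda}\lesssim A$.*
2. *If $\lambda\ne0$, then $|F_{st}|\lesssim A\max(s^\lambda,t^\lambda)$ for all pairs. Hence $|F_s|\lesssim(|F_T|+A)s^{\lambda\wedge0}$, and $F_{0+}$ exists if $\lambda>0$.*

*Proof.* Let $s_k=\min(2^ks,t)$, and let $n$ be the first index with $s_n=t$. Consecutive points are near, so
$$|F_{st}|\le As^\lambda\sum_{0\le k<n}2^{k\lambda},\qquad2^{n-1}<t/s.$$
If $\lambda\le a$ and the pair is far, the sum is $\lesssim(t/s)^a\le(2u)^a$. If $\lambda\neq0$, the sum is comparable to its first or last term. ∎

Here is the setting of [BFG, Theorem 3.6]. Let $\alpha,\beta,\gamma\in(0,1)$ satisfy $\theta:=\alpha+\beta+\gamma>1$, and let $\eta_1\le\beta+\gamma$ and $\eta_2\le\alpha+\beta$. Let $X,\hat X,Y,Y'$ be paths on $(0,T]$. Suppose that $\mathbb X$ satisfies Chen's relation
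$$\mathbb X_{st}=\mathbb X_{sr}+\mathbb X_{rt}+\hat X_{sr}X_{rt},$$
and put $R_{st}=Y_{st}-Y'_s\hat X_{st}$. Assume that the singular rough path and controlled path seminorms
$$N=[X]_{\alpha,\eta_2-\beta}+[\hat X]_{\beta,\eta_2-\alpha}+[\mathbb X]_{\alpha+\beta,\eta_2},\qquad L=[Y']_{\gamma,\eta_1-\beta}+[R]_{\beta+\gamma,\eta_1}$$
are finite.

Away from zero, the rough integral is defined by the classical sewing lemma [FH, Lemma 4.2]:

> If a continuous $\Xi$ satisfies $|\Xi_{st}-\Xi_{sr}-\Xi_{rt}|\le M(t-s)^\theta$ for $s\le r\le t$ in a compact interval, with $\theta>1$, then its Riemann sums over $[s,t]$ converge to an additive function $Z_{st}$, and $|Z_{st}-\Xi_{st}|\le C_\theta M(t-s)^\theta$.

Taking $\Xi_{st}=Y_sX_{st}+Y'_s\mathbb X_{st}$ gives $Z_{st}=\int_s^tY\,d\mathbf X$. Put $R^Z_{st}=Z_{st}-Y_sX_{st}$ and
$$\mu=\eta_2-\beta,\qquad q=\eta_1+\eta_2-\alpha-\beta,\qquad\eta=\mu+(q\wedge0),$$
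$$B=|Y'_T|+L,\qquad D=(1+N)B.$$

**Theorem 3.** *Suppose $\eta_2>\alpha\vee\beta$ and $\mu+q>0$. Then $Z_t=\lim_{s\downarrow0}Z_{st}$ exists, and $(Z,Y)$ is singularly controlled by $X$:*
$$[Y]_{\beta,\eta-\alpha}\lesssim D,\qquad[R^Z]_{\alpha+\beta,\eta}\lesssim ND.\tag{2}$$
*If $q\neq0$, then also*
$$[Z]_{\alpha,\eta}\lesssim N(|Y_T|+D).\tag{3}$$
*If $q=0$, then (3) holds with any smaller exponent in place of $\eta$.*

*Proof.* Lowering $\eta_1$ increases $L$ by at most a constant factor. If $\eta_1\ge\beta$, lower it into the interval $(\alpha+\beta-\eta_2,\beta)$. This keeps $q>0$ and does not change $\eta$. We may thus assume
$$q\le\eta_1<\beta,\qquad0<\eta\le\mu\le\alpha,\qquad\eta\le\mu+q.$$

*The integrand.* Lemma 2 gives $|Y'_s|\lesssim Bs^{\eta_1-\beta}$. For near pairs, $Y_{st}=Y'_s\hat X_{st}+R_{st}$ is therefore $O(Ds^qu^\beta)$. By Lemma 2 again, $[Y]_{\beta,q}\lesssim D$. Since $\eta-\alpha\le q$, the first bound in (2) follows.

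*The remainder.* Chen's relation gives
$$\Xi_{st}-\Xi_{sr}-\Xi_{rt}=-R_{sr}X_{rt}-Y'_{sr}\mathbb X_{rt}.$$
On a subinterval of $[s,2s]$ of length $h$, this defect is $O(NLs^{\eta_1+\mu}(h/s)^\theta)$. For near pairs, sewing yields
$$|R^Z_{st}|\lesssim|Y'_s\mathbb X_{st}|+NLs^{\eta_1+\mu}u^\theta\lesssim NBs^\eta u^{\alpha+\beta}.$$
For a far pair, use the points $s_k$ of Lemma 2:
$$R^Z_{st}=\sum_{0\le k<n}\big(R^Z_{s_ks_{k+1}}+Y_{ss_k}X_{s_ks_{k+1}}\big).$$
The $k$-th term is bounded by a constant times
$$NB(2^ks)^\eta+Ds^q2^{k\beta}\,N(2^ks)^\mu\lesssim NDs^\eta2^{k(\alpha+\beta)}.$$
Summing proves the second bound in (2).

*The integral.* If $q\ne0$, Lemma 2 gives $|Y_s|\lesssim(|Y_T|+D)s^{q\wedge0}$. So for near pairs
$$|Z_{st}|\le|Y_sX_{st}|+|R^Z_{st}|\lesssim N(|Y_T|+D)s^\eta u^\alpha.$$
As $0<\eta\le\alpha$, Lemma 2 applied to $t\mapsto-Z_{tT}$ gives both the limit at zero and (3). If $q=0$, first lower $\eta_1$ by an arbitrarily small amount. ∎

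**The Young case** [BFG, Theorem 2.5] is the last step alone. Let $Y\in\mathcal C^{\alpha_1,\eta_1}$ and $X\in\mathcal C^{\alpha_2,\eta_2}$, where $\eta_i\le\alpha_i$, $\alpha_1+\alpha_2>1$, $\eta_1\ne0$ and $\eta:=\eta_2+(\eta_1\wedge0)>0$. Bound $|Y_s|$ by Lemma 2 and sew $Y_sX_{st}$. For near pairs this gives
$$\Big|\int_s^tY\,dX\Big|\lesssim\big(|Y_T|+[Y]_{\alpha_1,\eta_1}\big)[X]_{\alpha_2,\eta_2}\,s^\eta u^{\alpha_2}.$$
Lemma 2 extends the bound to all pairs and gives the limit at zero.

### Comparison with the statement in [BFG]

The hypotheses and the exponent $\eta$ in Theorem 3 are those of [BFG], except that we do not need their exclusion $\eta_1\ne0,\beta$. Their displayed bounds have the index $\eta$ on the seminorm of $(Y,Y')$, while their proof uses $\eta_1$, as we do. There are two further differences, and both are necessary.

First, [BFG] gives the prefactor $N\vee N^2$ for both terms in (2). This agrees with (2) when $N\ge1$, but it cannot hold for the first term when $N=0$. For example, take $\mathbf X=0$, $Y_t=t$ and $Y'=0$, with $\alpha=\beta=\gamma=1/2$ and $\eta_1=\eta_2=1$.

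Second, their statement includes $Z\in\mathcal C^{\alpha,\eta}$ when $q=0$ and $\eta_1\neq0$. This can fail.

**Example.** Take $T=1$, $\alpha=\beta=\gamma=1/2$, $\eta_1=1/4$ and $\eta_2=3/4$. Then $q=0$ and $\eta=1/4$. Let $a_n=2^{-3^n}$ for $n\ge1$. Let $X,\hat X,Y'$ be the continuous piecewise linear paths that vanish at $1$ and whose only nonzero slopes are as follows.

| Path | Interval | Slope |
|---|---|---|
| $X$ | $[a_n,2a_n]$ | $a_n^{-3/4}$ |
| $\hat X$ | $[2a_n,3a_n]$ | $a_n^{-3/4}$ |
| $Y'$ | $[3a_n,4a_n]$ | $-a_n^{-5/4}$ |

By Lemma 2, $[X]_{1/2,1/4}$, $[\hat X]_{1/2,1/4}$ and $[Y']_{1/2,-1/4}$ are finite. Also $|\hat X_{sr}|\lesssim1$ and $|Y'_{sr}|\lesssim s^{-1/4}$. Define
$$\mathbb X_{st}=\int_s^t\hat X_{sr}\,dX_r,\qquad Y_t=-\int_t^1Y'_r\,d\hat X_r,\qquad\text{so that}\quad R_{st}=\int_s^tY'_{sr}\,d\hat X_r.$$
A time $r\in[a_n,3a_n]$ contributes to $\mathbb X_{st}$ or $R_{st}$ only if $s<4a_{n+1}$. In that case the slope of the integrator is $a_n^{-3/4}=a_{n+1}^{-1/4}\lesssim s^{-1/4}$. Hence $|\mathbb X_{st}|\lesssim s^{3/4}u$ and $|R_{st}|\lesssim s^{1/4}u$, so $N$ and $L$ are finite.

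However, $Y$ is nondecreasing and gains at least $1$ on each $[2a_n,3a_n]$. On $[a_n,2a_n]$ it is therefore a constant that is at most $-n$. Thus $|Z_{a_n,2a_n}|\ge na_n^{1/4}$, and $[Z]_{1/2,1/4}=\infty$.

## 4. The SLE trace

Let $\Gamma$ be the chordal $\mathrm{SLE}_\kappa$ trace in the capacity parametrisation, with $0<\kappa<1$. Take $T=1$ and
$$0<\alpha<\alpha_*(\kappa)=1-\frac{\kappa}{24+2\kappa-8\sqrt{\kappa+8}}.$$
We use two known facts.

- **Scaling** [RS]. For $c>0$, the process $c^{-1/2}\Gamma(c\,\cdot)$ has the law of $\Gamma$.
- **Regularity away from zero** [FT, Theorem 6.1]. The ordinary $\alpha$-Hölder seminorm of $\Gamma$ on $[1/4,1]$ has finite mean.

The proof in [BFG] also takes its moment bounds and the exponent $\alpha_*$ from [FT]. It then passes through singular Besov spaces to find the weight at zero. Scaling alone determines that weight.

**Theorem 4** (cf. [BFG, Theorem 4.2]). *If $0<\eta<1/2$ and $\eta\le\alpha$, then $\mathbb E\,[\Gamma]_{\alpha,\eta}<\infty$. In particular, $\Gamma\in\mathcal C^{\alpha,\eta}((0,1])$ almost surely.*

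*Proof.* Let $M_n$ be the $\alpha$-Hölder seminorm of $2^{n/2}\Gamma(2^{-n}\cdot)$ on $[1/4,1]$. The $M_n$ have the same finite mean, so
$$S=\sum_{n\ge0}2^{-n(1/2-\eta)}M_n$$
has finite mean. Every near pair lies in some interval $[2^{-n-2},2^{-n}]$, and there
$$|\Gamma_{st}|\le2^{-n/2}M_n\big(2^n(t-s)\big)^\alpha\le S\,2^{-n\eta}u^\alpha\le4^\eta S\,s^\eta u^\alpha.$$
Lemma 2 gives $[\Gamma]_{\alpha,\eta}\lesssim S$. ∎
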